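\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\def\mE{\mathbb{E}}
\def\ep{\varepsilon}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}

\begin{document}
\title{The shortest time needed to reveal periodic modulation of the frequency of a dephasing qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak periodic modulation of a qubit frequency can be detected from the spectrum of repeated Ramsey measurements. This paper finds how fast it can be detected by any method, if the qubit dephases at a rate $\gamma$ and can interact with an ideal quantum memory. For amplitude $a$ and an unknown frequency in a continuous band of width $B$, the shortest time is $\gamma/a^2+B^{2/3}\gamma^{1/3}/a^2+B^{1/2}/a^{3/2}$, up to logarithmic factors. An explicit protocol reaches this time, and a matching lower bound holds for all adaptive protocols. A gain of order $(B/\gamma)^{1/3}$ over conventional measurements thus survives even when the modulation is much weaker than the dephasing rate. For slow modulation the leading constant is also found.
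\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The frequency of a qubit can be modulated periodically by its surroundings, and the period is usually not known beforehand. Wudarski, Zhang, Atalaya, and Dykman \cite{WZAD} showed that such modulation produces narrow peaks in the power spectrum of repeated Ramsey measurements, and that the peaks give the modulation parameters. Related methods are used in magnetometry \cite{Schmitt,Boss}. That analysis leaves open how long one must measure to see a modulation of a given amplitude, and whether another use of the same qubit would be faster.

Without decoherence the answer is known. For amplitude $a$ and a frequency anywhere in a band of width $B\geq a$, Ramsey measurements and sequences of $\pi$ pulses need a time of order $B/a^2$ \cite{Polloreno23,Allen}. Allen, Machado, Chuang, Huang, and Choi \cite{Allen} reduced it to $B^{1/2}/a^{3/2}$ by a Grover search over frequency and proved this optimal; see also \cite{Polloreno26,Bond}. Here and in the rest of this section logarithmic factors are omitted. With a coherence time $T_2=1/\gamma$, restarting their search takes a time $B\gamma/a^3$, which is a gain only for $a>\gamma$. Dephasing acts through the same operator as the modulation, so error correction cannot remove one and keep the other \cite{Zhou18}. In addition, a fixed error rate per query is known to destroy the Grover speedup \cite{Regev,Rosmanis}.

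More is known if the frequency belongs to a given list of $K$ values. A time $\sqrt K/a$ then suffices \cite{Chen,Liu}. Kannan, Venkatesh, and Cotler \cite{Kannan} showed that, with a quantum memory, this scaling can persist far beyond the coherence time of the qubit. However, covering a continuous band for a time $T$ takes $K\sim BT$ frequencies, so a direct use of these results leads back to $T\sim B/a^2$.

This paper solves the problem for a continuous band and any dephasing rate. For $B>\gamma$ and $a<(B\gamma^2)^{1/3}$ the shortest time is $B^{2/3}\gamma^{1/3}/a^2$. Throughout this range it is below both $B/a^2$ and $B\gamma/a^3$, and above the lower bounds $B^{1/2}/a^{3/2}$ and $\gamma/a^2$. To my knowledge, neither a protocol nor a lower bound with this scaling has been given before.

The protocol builds on three earlier ideas. The first is a Grover search whose oracle is a phase of second order in the signal \cite{Allen}. The second is that a weak encoding reduces the signal linearly and the dephasing quadratically \cite{Zhou20}. The third is that one qubit can serve many memory registers at once \cite{Liu,Kannan}. Here many weakly coupled searches run in parallel, and each stays coherent for much longer than $T_2$. The lower bound requires a new argument, which compares the evolution in two correlated realizations of the noise on many time scales.

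Section~\ref{sec:setup} defines the problem and states the results. Section~\ref{sec:cycles} introduces the measurement cycle. Section~\ref{sec:search} constructs the search, and Sec.~\ref{sec:noise} bounds its errors. Section~\ref{sec:lower} proves the lower bound. The Appendices treat the constant for slow modulation, several qubits, and relaxation.

\section{Measurement setup}
\label{sec:setup}

In the rotating frame the qubit Hamiltonian is
\begin{align}
\label{eq:H}
H(t)=\tfrac12[f(t)+\xi(t)]\sigma_z,\qquad
\mE[\xi(t)\xi(t')]=2\gamma\,\delta(t-t').
\end{align}
The zero-mean Gaussian noise $\xi$ makes the coherence decay as $e^{-\gamma t}$, with $\gamma>0$. It adds the term $(\gamma/2)(\sigma_z\rho\sigma_z-\rho)$ to the master equation. The task is to decide whether $f=0$ or
\begin{align}
\label{eq:task}
f(t)=a_p\cos(\omega_pt+\phi_p),\qquad a\leq a_p\leq 2a,\quad B\leq\omega_p\leq 2B .
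\end{align}
The numbers $\gamma$ and $a\leq B$ are given, whereas $a_p$, $\omega_p$, and $\phi_p$ are unknown. The error probability must be at most $1/3$ in every case. Wider ranges of amplitude and frequency can be tested octave by octave.

A protocol may use a noiseless memory that is not coupled to $f$. It may apply any finite number of instantaneous operations to the qubit and the memory, including measurements with feedback. Let $T_*$ be the infimum of the durations of the protocols that solve the task.

Define
\begin{align}
\label{eq:cT}
\cT=\frac{\gamma}{a^2}+\frac{B^{2/3}\gamma^{1/3}}{a^2}+\frac{B^{1/2}}{a^{3/2}},\qquad
\ell=\ell_0+\Bigl\lceil\log_2\frac{B+\gamma}{a}\Bigr\rceil ,
\end{align}
where $\ell_0$ is a sufficiently large fixed integer. The main result is that, for all $\gamma$ and all $a\leq B$,
\begin{align}
\label{eq:main}
\ell^{-2}\,\cT\lesssim T_*\lesssim \ell^{8}\,\cT .
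\end{align}
The sign $\lesssim$ denotes an inequality up to a numerical factor that is independent of all parameters, including $\ell_0$. The sign $\asymp$ denotes such inequalities in both directions. The protocol that gives the upper bound also locates the modulation. With probability at least $2/3$ it returns a list of $O(1)$ frequencies, one of which is within $\min(a,a^2/\gamma)$ of $\omega_p$.

For slow modulation, which was the focus of Ref.~\cite{WZAD}, the result can be sharpened. If $B\leq\gamma$ are fixed and $a\to0$, then
\begin{align}
\label{eq:slow}
T_*=\frac{8\gamma L}{a^2}\Bigl[1+O\bigl((B/\gamma)^{2/5}\bigr)+o(1)\Bigr],\qquad L=\ln\frac{B\gamma}{a^2}.
\end{align}

\section{Ramsey cycles controlled by a memory}
\label{sec:cycles}

The basic step is a short Ramsey cycle whose rotation angle is an operator. Let $\Theta$ be a self-adjoint operator of the memory. Prepare the qubit in $\ket+$, where $\sigma_x\ket\pm=\pm\ket\pm$. Apply $e^{i\Theta\sigma_y/2}$, wait for a time $dt$, undo the rotation, and reset the qubit. The two rotations replace $\sigma_z$ in the master equation by $\sigma_z\cos\Theta+\sigma_x\sin\Theta$, which maps $\ket+$ to $\sin\Theta\ket++\cos\Theta\ket-$. Tracing out the qubit and repeating the cycle gives, for $dt\to0$,
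\begin{align}
\label{eq:master}
\dot\rho&=-\frac{if}{2}[\sin\Theta,\rho]+\frac\gamma2(\sin\Theta\,\rho\sin\Theta+\cos\Theta\,\rho\cos\Theta-\rho)\nonumber\\
&=-\frac{if}{2}[\sin\Theta,\rho]+\frac\gamma4\sum_\pm\bigl(e^{\pm i\Theta}\rho\, e^{\mp i\Theta}-\rho\bigr).
\end{align}
The dephasing has become a Poisson sequence of kicks $e^{\pm i\Theta}$. If $\Theta$ is a sum over several registers, a kick acts on each register separately.

The operator $\Theta$ may change from cycle to cycle. The generators used below are bounded and piecewise strongly continuous in time, so the limit $dt\to0$ holds in trace norm for each initial state. A finite number of cycles therefore reproduces all outcome probabilities to any desired accuracy, with the same total duration.

\subsection{Slow modulation}
\label{subsec:slow}

Let $\Theta$ be the coordinate of one oscillator and $P$ its momentum, $[\Theta,P]=i$. Prepare a centered Gaussian state with $\braket{\Theta^2}=s$ and $\braket{P^2}=1/(4s)$, evolve it by Eq.~(\ref{eq:master}) for a time $t_R$, and measure $P$. Each kick changes $P$ by $\pm1$. The modulation changes it by $-(\theta/2)\cos\Theta$, where $\theta=\int f\,dt$ is taken over the measurement. The outcome thus has mean $g\theta$ and, for $f=0$, variance $v$, with
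\begin{align}
\label{eq:gv}
g=-\tfrac12e^{-s/2},\qquad v=\frac1{4s}+\frac{\gamma t_R}{2}.
\end{align}
For comparison, an ordinary Ramsey measurement at its most sensitive working point has outcomes $\pm1$ with mean $e^{-\gamma t_R}\sin\theta$.

Appendix~\ref{app:slow} analyzes periodic repetition of both measurements. The oscillator gives Eq.~(\ref{eq:slow}), whereas Ramsey measurements need a time $8e\gamma L/a^2$ for $B\ll\gamma$. The factor $e$ is the one familiar from spin squeezing for a static signal \cite{Huelga,Ulam}. For slow modulation the method of Ref.~\cite{WZAD} can thus be accelerated by this factor and by no more.

\subsection{Making the coupling linear}
\label{subsec:linear}

For the search, $\sin\Theta$ has to be replaced by a function much closer to $\Theta$. Write $\arcsin y=\sum_{n\geq0}c_ny^{2n+1}$, where $0<c_n\leq1/(2n+1)$ and $\sum_nc_n=\pi/2$. Set
\begin{align}
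S(x)=\sum_{n=0}^{\ell-1}c_n\sin^{2n+1}x=\sum_{j=1}^{2\ell-1}\beta_j\sin jx .
\end{align}
The moduli of the coefficients of $e^{ijx}$ in $\sin^px$ form the distribution of a $p$-step random walk, which has variance $p$. Hence $\sum_j|\beta_j|<2$ and $\sum_j|\beta_j|j^2\leq\ell$. The arcsine series also gives
\begin{align}
\label{eq:S}
|S(x)|<2\ \ \text{for all }x,\qquad |S(x)-x|\leq4^{-\ell}\ \ \text{for }|x|\leq\tfrac12 .
\end{align}

In each cycle use $\mathrm{sgn}(\beta_j)\,j\Theta$ in place of $\Theta$ with probability $|\beta_j|/2$, and otherwise leave the memory alone. By Eq.~(\ref{eq:master}), the memory then evolves with the random Hamiltonian
\begin{align}
\label{eq:Hmem}
H_{\rm mem}=\tfrac14f(t)S(\Theta)+\zeta(t)\Theta .
\end{align}
Here $\zeta$ is a Poisson sequence of $\delta$ pulses, in which each of the areas $\pm j$ occurs at rate $\gamma|\beta_j|/8$. It has zero mean, its pulse areas are smaller than $2\ell$ in modulus, and
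\begin{align}
\label{eq:zeta}
\mE[\zeta(t)\zeta(t')]=\gamma_\zeta\,\delta(t-t'),\qquad \gamma_\zeta\leq\gamma\ell/4 .
\end{align}

\section{Parallel search for the modulation frequency}
\label{sec:search}

A rough estimate motivates the construction. Suppose that $m$ registers each contribute a term of size $\ep$ to $\Theta$. Linearity allows $m\sim\ep^{-2}$. Each register sees a signal $\ep a$ and dephases at a rate $\ep^2\gamma$. A query lasts $1/(\ep a)$ and resolves a frequency interval $\ep a$, so each register has $N\sim\ep B/a$ intervals to search. The search takes a time $\sqrt N/(\ep a)$, and it stays coherent if $\ep\gamma\sqrt N/a\lesssim1$. This permits $N\sim(B/\gamma)^{2/3}$ and gives the middle term of $\cT$. The rest of this section and the next one turn the estimate into a proof.

\subsection{Registers and queries}

Choose
\begin{align}
\label{eq:parameters}
N=\Bigl\lceil\min\Bigl\{\frac Ba,\Bigl(\frac B\gamma\Bigr)^{2/3}\Bigr\}\Bigr\rceil,\quad
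m=\Bigl\lceil\frac{\ell^5B(B+\gamma)}{a^2N^2}\Bigr\rceil,\quad
d=\frac{B}{mN},\quad \tau=\frac{128\pi\ell^2}{d}.
\end{align}
Then $m\geq\ell^5/4$, $\gamma N^{3/2}\lesssim B+\gamma$, and $d\leq\min(a,a^2/\gamma)$.

Two frequency combs will be used, $B+nd$ and $B+(n+\frac12)d$ with $0\leq n<mN$. Each has a tooth within $d$ of $\omega_p$. In at least one of them all teeth $\Omega$ satisfy
\begin{align}
\label{eq:guard}
|\Omega-\omega_p|\geq d/4 .
\end{align}
In the other, at most one tooth violates this condition.

Fix a comb and give $N$ consecutive teeth $\Omega_{ik}$ to each register $i=1,\dots,m$. A register consists of an index $k_i\in\{1,\dots,N\}$, a flag qubit with basis states $z_i=\pm1$, and an oscillator with annihilation operator $b_i$. A query starts with fresh oscillators in the vacuum state and applies Eq.~(\ref{eq:Hmem}) for $0\leq t\leq\tau$ with
\begin{align}
\label{eq:Theta}
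\Theta(t)=\ep w(t)\sum_{i=1}^m\bigl(b_ie^{-iz_i\Omega_{ik_i}t}+\text{H.c.}\bigr),\qquad w(t)=\sin^\ell(\pi t/\tau).
\end{align}
The oscillators are then discarded. The labels $k_i$ and $z_i$ are conserved during a query.

Extend $w$ by zero outside $[0,\tau]$ and let $W(u)=\int w(t+u)w(t)\,dt$, so that $W(0)=\tau\binom{2\ell}{\ell}4^{-\ell}\asymp\tau/\sqrt\ell$. The coupling $\ep$ is fixed by
\begin{align}
\label{eq:calibration}
\frac{\ep^2a^2W(0)}{64\,d}=\frac1{20}.
\end{align}
Since $\tau\asymp\ell^7(B+\gamma)/(a^2N)$, the three parameters that control the errors obey
\begin{align}
\label{eq:small}
A\equiv\ep a\tau\asymp\ell^{5/4},\qquad
s\equiv m\ep^2\lesssim\ell^{-13/2},\qquad
\nu\equiv\gamma\ell\ep^2\tau\lesssim\frac{\ell^{-7/2}}{\sqrt N}.
\end{align}

\subsection{The phase induced by the modulation}
\label{subsec:phase}

For now replace $S(\Theta)$ by $\Theta$; the resulting error is bounded in Sec.~\ref{subsec:nonlinear}. For a given $\zeta$ the registers then evolve independently. Each oscillator is driven by the force $\cF=f/4+\zeta$, and its evolution operator is exactly $e^{iz\Phi[\cF]}\exp(\alpha b^\dagger-\alpha^*b)$, as in geometric phase gates \cite{Sorensen}. For a tooth $\Omega$,
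\begin{align}
\label{eq:alphaPhi}
\alpha[\cF]&=-i\ep\int_0^\tau\cF(t)w(t)e^{iz\Omega t}dt,\nonumber\\
\Phi[\cF]&=\ep^2\int_0^\tau dt\int_0^tdt'\,\cF(t)\cF(t')w(t)w(t')\sin\Omega(t-t').
\end{align}

Consider $\cF=f/4$ and a tooth that satisfies Eq.~(\ref{eq:guard}). Both detunings $\Delta=\Omega\mp\omega_p$ obey $\tau|\Delta|\geq32\pi\ell^2$. The function $w$ and its first $\ell-1$ derivatives vanish at the ends of the query, and $|w^{(\ell)}|\leq(\pi\ell/\tau)^\ell$. Integrating by parts $\ell$ times gives
\begin{align}
\label{eq:alpha}
|\alpha[f/4]|\leq A\,4^{-\ell}.
\end{align}

The product $f(t)f(t')$ is the sum of $\frac12a_p^2\cos\omega_p(t-t')$ and a term that oscillates with $t+t'$. Integrate the latter by parts at fixed $t-t'$. The product of the two windows has total variation at most $4$, so this term contributes $O(\ep^2a^2\tau/B)$. Therefore
\begin{align}
\label{eq:Phi}
&\Phi[f/4]=\Phi_\Omega+O\bigl(A^2/(B\tau)\bigr),\nonumber\\
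&\Phi_\Omega=\frac{\ep^2a_p^2}{64}\,[I(\Omega-\omega_p)+I(\Omega+\omega_p)],\qquad
I(\Delta)=\int_0^\tau W(u)\sin(\Delta u)\,du .
\end{align}
The phase $\Phi_\Omega$ does not depend on $\phi_p$. It is thus the same in all queries, and no synchronization with the modulation is needed.

Parseval's identity gives $|W''|\leq\int\dot w^2dt\leq(\pi\ell/\tau)^2W(0)$. Two integrations by parts then yield
\[
\Bigl|I(\Delta)-\frac{W(0)}\Delta\Bigr|\leq\frac{\pi^2\ell^2W(0)}{\tau\Delta^2}\leq\frac{W(0)}{10|\Delta|}.
\]
Combining this with Eq.~(\ref{eq:calibration}) and $\Omega+\omega_p\geq20d$, one finds
\begin{align}
\label{eq:Phibounds}
|\Phi_\Omega|\leq\min\Bigl\{1,\frac{d}{2|\Omega-\omega_p|}\Bigr\},\qquad
|\Phi_\Omega|\geq\frac1{25}\ \ \text{if}\ \ |\Omega-\omega_p|\leq d .
\end{align}
For $f=0$ all phases $\Phi_\Omega$ vanish.

\subsection{Amplifying the phase}
\label{subsec:amplify}

Call a register \emph{regular} if $f=0$ or if all its teeth satisfy Eq.~(\ref{eq:guard}). An ideal query acts on its index and flag as $\mathcal O\ket{k,z}=e^{iz\Phi_k}\ket{k,z}$, where $\Phi_k\equiv\Phi_{\Omega_{ik}}$. Let $X$ flip the flag, and let $\ket\pm$ be its eigenstates. Set $\ket{\Psi}=N^{-1/2}\sum_k\ket k\ket+$ and $\mathcal R=2\ket\Psi\!\bra\Psi-1$.

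A \emph{run} is performed on all registers simultaneously. Draw an integer $r$ uniformly from $0\leq r<r_0=\lceil27\sqrt N\rceil$. Prepare $(\mathcal O\mathcal RX\mathcal O)^r\mathcal O\ket\Psi$, which takes $2r+1$ queries, and measure $k$ and $X$. A register \emph{reports} its tooth $k$ if $X=-1$.

Since $X\mathcal O=\mathcal O^\dagger X$, the repeated operator is the product of the reflection about $\mathcal O\ket\Psi$ and the reflection $X$. This is amplitude amplification \cite{BBHT,BHMT}. With $\sin^2\vartheta=N^{-1}\sum_k\sin^2\Phi_k$, tooth $k$ is reported with probability
\begin{align}
\label{eq:pk}
p_k=\sin^2[(2r+1)\vartheta]\,\frac{\sin^2\Phi_k}{N\sin^2\vartheta}\leq\frac{(2r+1)^2}{N}\,\Phi_k^2 .
\end{align}
Thus $p_k=0$ if there is no modulation, and otherwise $p_k\lesssim d^2/(\Omega_{ik}-\omega_p)^2$.

Now take a comb that satisfies Eq.~(\ref{eq:guard}), and its tooth nearest to $\omega_p$. By Eq.~(\ref{eq:Phibounds}), this tooth has $\sin^2\Phi_k\geq1/700$, and in its register $\sum_k\Phi_k^2\leq9$ and $\vartheta\leq1$. Hence $\sin2\vartheta\geq\sin\vartheta\geq1/r_0$, and the average of $\sin^2[(2r+1)\vartheta]$ over $r$ is
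\[
\frac12-\frac{\sin4r_0\vartheta}{4r_0\sin2\vartheta}\geq\frac14 .
\]
The nearest tooth is therefore reported with probability at least $p_0=1/(4\cdot700\cdot9)$.

Section~\ref{sec:noise} shows that, for every regular register, the true probabilities differ from these ideal ones by $O(\ell^{-1/2})$. Choose $\ell_0$ so that the difference is below $p_0/8$. Make $C\ell$ runs with each comb, and list the teeth reported in more than a fraction $p_0/2$ of their runs. Declare a modulation if the list is not empty.

For a given $f$ the runs are independent, and $\ln(2mN)\lesssim\ell$. For a large enough constant $C$, Hoeffding's inequality and a union bound show that, with probability at least $2/3$, all observed fractions are within $p_0/8$ of their means. In that event the list is empty for $f=0$, and otherwise it contains a tooth within $d$ of $\omega_p$. The list is also short. Regular registers contribute only teeth within $O(d)$ of $\omega_p$, and the one register that may be irregular contributes at most $2/p_0$ teeth.

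The total duration is of order
\begin{align}
\label{eq:duration}
\ell\sqrt N\,\tau\asymp\ell^8\,\frac{B+\gamma}{a^2\sqrt N}\lesssim\ell^8\,\cT ,
\end{align}
which is the upper bound in Eq.~(\ref{eq:main}).

\section{Effects of the qubit noise and of the nonlinearity}
\label{sec:noise}

Two approximations remain to be justified: the neglect of the kicks, and the replacement of $S(\Theta)$ by $\Theta$.

\subsection{Dephasing of a register}

Keep the linear coupling and consider a regular register. Equation~(\ref{eq:alphaPhi}) gives $\Phi[\cF]=\Phi[f/4]+\Phi^{(1)}+\Phi^{(2)}$, where the last two terms are linear and quadratic in $\zeta$. Both have zero mean, because kicks at different times are independent and the kernel vanishes at $t=t'$. The kernel of $\Phi^{(1)}$ is bounded by $\ep A$, and that of $\Phi^{(2)}$ by $\ep^2$. By Eqs.~(\ref{eq:zeta}) and (\ref{eq:alpha}),
\[
\mE(\Phi^{(1)})^2\leq\nu A^2,\qquad \mE(\Phi^{(2)})^2\leq\nu^2,\qquad \mE|\alpha|^2\leq A^216^{-\ell}+\nu .
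\]
The vacuum-to-vacuum amplitude of a query is a diagonal contraction $\mathcal K$ on the index and flag, with entries $\exp(iz\Phi[\cF]-|\alpha|^2/2)$. For any zero-mean $Y$ one has $|\mE e^{iY}-1|\leq\mE Y^2/2$. Therefore
\begin{align}
\label{eq:queryerror}
\|\mE\mathcal K-\mathcal O\|\lesssim\nu A^2+A^216^{-\ell}+\frac{A^2}{B\tau}\lesssim\frac1{\ell\sqrt N}.
\end{align}
The last step uses Eq.~(\ref{eq:small}), $N\leq2^\ell$, and $B\tau\gtrsim\ell^7N$.

Keep the discarded oscillators as part of the state of the register. The overlap of its final state with the ideal one, in which all oscillators are in the vacuum, is obtained by replacing each query with $\mathcal K$. The kicks in different queries are independent, so in the mean overlap each $\mathcal K$ becomes $\mE\mathcal K$. A run has $O(\sqrt N)$ queries, and the mean overlap is therefore $1-O(1/\ell)$. The mean squared distance between the two states is then $O(1/\ell)$, and the outcome probabilities differ by $O(\ell^{-1/2})$.

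The kicks are common to all registers and correlate their outcomes. This does not matter, since the union bound in Sec.~\ref{subsec:amplify} involves only the probabilities for individual registers.

\subsection{Nonlinearity of the coupling}
\label{subsec:nonlinear}

For a given $\zeta$, let $\psi$ and $\psi_{\rm lin}$ be the states of the whole memory evolved with $S(\Theta)$ and with $\Theta$. By Duhamel's formula, at the end of a run
\begin{align}
\label{eq:Duhamel}
\|\psi-\psi_{\rm lin}\|\leq\frac a2\int dt\,\bigl\|[S(\Theta)-\Theta]\psi_{\rm lin}(t)\bigr\| .
\end{align}
It is thus enough to know the distribution of $\Theta(t)$ in the linear model.

Within a query this distribution is a mixture over the conserved labels $(k_i,z_i)$, with weights independent of the kicks in that query. For given labels and kicks the oscillators are in coherent states. Then $\Theta(t)$ is Gaussian, with variance at most $s$ and mean $\int_0^t\chi(t,t')\cF(t')dt'$, where
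\[
\chi(t,t')=-2\ep^2w(t)w(t')\sum_iz_i\sin\Omega_{ik_i}(t-t').
\]
Teeth of different registers differ by nonzero multiples of $d$, and $\tau d$ is a multiple of $2\pi$. The functions $e^{i\Omega_{ik_i}t}$ are therefore orthogonal on any interval of length $\tau$, and
\[
|\chi|\leq2s,\qquad \int_0^\tau\chi^2dt'\leq4\ep^4m\tau .
\]

By the Cauchy--Schwarz inequality, the modulation shifts the mean by at most $A\sqrt s\lesssim\ell^{-2}$. The shift due to the kicks is a centered compound Poisson variable with variance at most $\nu s$ and jumps at most $4\ell s$. By Bernstein's inequality, its modulus exceeds $1/8$ with probability at most $2e^{-c/(\ell s)}$, where $c>0$ is a constant. The Gaussian part obeys a bound of the same form.

After averaging over the kicks, $|\Theta|>1/2$ thus has probability at most $4e^{-c'\ell^5}$ with a constant $c'>0$, and the fourth moment of $\Theta$ is $O(1)$. Equation~(\ref{eq:S}) now gives $\mE\|[S(\Theta)-\Theta]\psi_{\rm lin}\|^2\lesssim16^{-\ell}$. A run lasts $O(\ell^72^\ell/a)$, so the mean of Eq.~(\ref{eq:Duhamel}) is $O(\ell^72^{-\ell})$. Condition (\ref{eq:guard}) was not used here, and so an irregular register does not spoil the others. This completes the proof of the upper bound.

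\section{Lower bound on the measurement time}
\label{sec:lower}

Consider any protocol of duration $T$ that solves the task. Take $f=a\cos\omega t$ with $\omega$ uniformly distributed on $[B,2B]$. An overbar will denote the average over $\omega$.

The first term of $\cT$ follows from the classical simulation argument \cite{DKG}. An observer who knows the waveform $f+\xi$ can reproduce the statistics of the protocol. The relative entropy between the distributions of $f+\xi$ and $\xi$ is $\int f^2dt/(4\gamma)\leq a^2T/(4\gamma)$. Their total variation distance must be at least $1/3$, so Pinsker's inequality gives
\begin{align}
\label{eq:classical}
T\geq8\gamma/(9a^2).
\end{align}
The other two terms require an analysis of the quantum evolution.

\subsection{Expansion in time scales}

Defer all measurements to the end, so that the evolution is unitary for a given $\xi$. For a half-open time interval $J$ of length $|J|$, let $U_J$ and $V_J$ be the evolution operators with and without the modulation. They include the control gates, and they depend on $\xi$ only within $J$. Let $f_J$ equal $f$ on $J$ and zero elsewhere. Define
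\[
D_J=U_J-V_J,\qquad F_J=\frac{d}{d\lambda}V_J[\xi+\lambda f_J]\Big|_{\lambda=0},\qquad R_J=D_J-F_J .
\]
Duhamel's formula gives $\|D_J\|\leq a|J|/2$ and $\|R_J\|\leq a^2|J|^2/8$. Denote by $\psi_J$ the unmodulated state at the start of $J$, and by $U_{>J}$ the modulated evolution from the end of $J$ to $T$. The final states with and without modulation are $\psi_f$ and $\psi_0$.

One has $F_J\psi_J=-(ia/2)V_J\int_J\cos(\omega t)\,\sigma_z(t)\psi_J\,dt$, where $\sigma_z(t)$ is the Heisenberg operator for the unmodulated evolution in $J$. The vector $\sigma_z(t)\psi_J$ has norm at most one and is independent of $\omega$. Extending the integral over $\omega$ to $(0,\infty)$ and using Plancherel's theorem gives
\begin{align}
\label{eq:sumrule}
\overline{\|F_J\psi_J\|^2}\leq a^2|J|/B .
\end{align}
This is the known tradeoff between sensitivity and bandwidth \cite{Polloreno23,Allen}.

If $J'$ and $J''$ are the earlier and later halves of $J$, then $F_J=V_{J''}F_{J'}+F_{J''}V_{J'}$, and therefore
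\begin{align}
\label{eq:recursion}
R_J=U_{J''}R_{J'}+R_{J''}V_{J'}+D_{J''}F_{J'} .
\end{align}
Call the lengths $T2^{-n}$, $n\geq0$, \emph{scales}. A sum over $|J|=h$ will run over the partition of $[0,T)$ into intervals of length $h$. Start from the telescoping sum $\psi_f-\psi_0=\sum_{|J|=h_0}U_{>J}D_J\psi_J$ at a scale $h_0$, and iterate Eq.~(\ref{eq:recursion}) down to a scale $h_2$. The result is the identity
\begin{align}
\label{eq:expansion}
\psi_f-\psi_0&=\sum_{|J|=h_0}U_{>J}F_J\psi_J+\sum_{h_2\leq h<h_0}Y_h+\sum_{|J|=h_2}U_{>J}R_J\psi_J,\nonumber\\
Y_h&=\sum_{|J|=2h}U_{>J}D_{J''}F_{J'}\psi_{J'} .
\end{align}
By Eq.~(\ref{eq:sumrule}), the root-mean-square (rms) norm of the first sum is at most $aT/\sqrt{Bh_0}$. The norm of the last sum is at most $a^2Th_2/8$.

The noiseless bound of Ref.~\cite{Allen} follows directly. The rms norm of $\psi_f-\psi_0$ must be of order one, which first requires $aT\gtrsim1$. By the triangle inequality, the rms norm of $Y_h$ is at most $a^2T\sqrt{h/B}$. Taking $h_0\asymp1/a$ and $h_2\to0$ gives
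\begin{align}
\label{eq:Grover}
T\gtrsim B^{1/2}/a^{3/2}.
\end{align}
To obtain the middle term of $\cT$, one has to show that noise makes the terms of $Y_h$ add in quadrature. They do so in a weaker norm, which is introduced next.

\subsection{Two correlated realizations of the noise}

Let $G$ be a real symmetric operator of finite rank on $L^2[0,T]$, with $0\leq G\leq1$. Let $\xi$ and $\xi'$ be jointly Gaussian copies of the noise with cross-covariance $2\gamma(1-G)$. For vectors that depend on the noise, define
\begin{align}
(Y,Z)_G=\mE\braket{Y[\xi]|Z[\xi']},\qquad \|Y\|_G^2=(Y,Y)_G .
\end{align}
For $G=0$ this is the ordinary mean square.

Expand $Y$ in normalized Hermite polynomials of the noise components along the eigenvectors of $G$, whose eigenvalues are $g_i$. Mehler's formula \cite{Janson} gives
\begin{align}
\label{eq:Mehler}
\|Y\|_G^2=\sum_{\mathbf n}\|Y_{\mathbf n}\|^2\prod_i(1-g_i)^{n_i}.
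\end{align}
In other words, the form acts as $(1-G)^{\otimes n}$ on Hermite polynomials of total degree $n$. Hence $\|\cdot\|_G$ is a seminorm, and
\begin{align}
\label{eq:monotone}
\|Y\|_G\leq\|Y\|_{G'}\leq\|Y\|_0\qquad\text{for }G\geq G'\geq0 .
\end{align}
Furthermore, $1-\prod_i(1-g_i)^{n_i}\leq\sum_ig_in_i$, and $\sum_{\mathbf n}n_i\|Y_{\mathbf n}\|^2$ is the mean squared derivative of $Y$ with respect to the $i$th standardized noise component. It follows that
\begin{align}
\label{eq:loss}
\|Y\|_0^2-\|Y\|_G^2\leq\sum_j\mE\|\partial_{v_j}Y\|^2\qquad\text{for }G=\frac1{2\gamma}\sum_j\ket{v_j}\!\bra{v_j},
\end{align}
where $\partial_vY=dY[\xi+\lambda v]/d\lambda$ at $\lambda=0$. The $v_j$ need not be orthogonal, because the right-hand side is the trace of $2\gamma G$ against a fixed quadratic form.

Let $\Pi$ be the projector on the answer ``no modulation.'' Success requires $\|\Pi\psi_0\|_0^2\geq2/3$ and $\|\Pi\psi_f\|_0^2\leq1/3$. Both squared seminorms are sums of the contributions of $\Pi$ and $1-\Pi$. Thus $\|\Pi\psi_0\|_G^2\geq2/3-(1-\|\psi_0\|_G^2)$, whereas $\|\Pi\psi_f\|_G^2\leq1/3$. By the triangle inequality,
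\begin{align}
\label{eq:criterion}
\|\psi_f-\psi_0\|_G+\bigl(1-\|\psi_0\|_G^2\bigr)^{1/2}\geq\sqrt{2/3}-\sqrt{1/3}>\tfrac15 .
\end{align}
This holds for each $\omega$, and $G$ may depend on $\omega$.

\subsection{Addition in quadrature}

For a scale $h\leq\gamma/a^2$ set
\[
G_h=\frac1{2\gamma}\sum_{|J|=h}\ket{f_J}\!\bra{f_J},\qquad \|G_h\|\leq\frac{a^2h}{2\gamma}\leq\frac12 .
\]
The central estimate is the following. If each vector $\varphi_J$ depends only on the noise before $J$, then
\begin{align}
\label{eq:quadrature}
\Bigl\|\sum_{|J|=h}U_{>J}D_J\varphi_J\Bigr\|_{G_h}^2\leq6\sum_{|J|=h}\mE\|\varphi_J\|^2 .
\end{align}
The proof lets a loss of norm absorb the interference term, an idea used by Regev and Schiff for a faulty oracle \cite{Regev}.

Consider first one interval $J$ and nonrandom vectors $\eta$ and $\varphi$. Write $U=U_J[\xi]$ and $U'=U_J[\xi']$. By unitarity,
\begin{align}
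\label{eq:q}
\|U_J\eta\|_{G_h}^2=\|\eta\|^2-q,\qquad q=\tfrac12\mE\|(U-U')\eta\|^2 .
\end{align}

Within $J$, the noises $\xi$ and $\xi'$ differ only in their components along $f_J$. After standardization these components have correlation $1-\kappa^2$, where $\kappa^2=\int_Jf^2dt/(2\gamma)\leq1/2$. Replacing $\xi'$ by $\xi'-f_J$ turns $U'$ into $V_J[\xi']$, and it shifts one of the two components by $\kappa$. The shift is equivalent to weighting the Gaussian distribution with a likelihood ratio $\Lambda$, for which
\[
\mE\Lambda=1,\qquad \mE\Lambda^2=\exp\frac{\kappa^2}{1-(1-\kappa^2)^2}\leq e^{2/3}<2 .
\]
Since $\braket{U'\eta|U'\varphi}=\braket{\eta|\varphi}$ is not random,
\[
(U_J\eta,D_J\varphi)_{G_h}=\mE\bigl[(1-\Lambda)\braket{U\eta|U'\varphi}\bigr]
=\mE\bigl[(1-\Lambda)\braket{(U-U')\eta|U'\varphi}\bigr].
\]
By the Cauchy--Schwarz inequality, the modulus of this expression is at most $\sqrt{2q}\,\|\varphi\|$. Together with Eq.~(\ref{eq:q}) and $\|D_J\|\leq2$, this gives
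\begin{align}
\label{eq:step}
\|U_J\eta+D_J\varphi\|_{G_h}^2\leq\|\eta\|^2-q+2\sqrt{2q}\,\|\varphi\|+4\|\varphi\|^2\leq\|\eta\|^2+6\|\varphi\|^2 .
\end{align}

Now let $\eta$ and $\varphi$ depend on the noise before $J$. The operator $G_h$ does not couple different intervals, so the weights in Eq.~(\ref{eq:Mehler}) factorize. Apply Eq.~(\ref{eq:step}) to each Hermite coefficient with respect to the earlier noise, and sum with these weights. The result is
\[
\|U_J\eta+D_J\varphi\|_{G_h}^2\leq\|\eta\|_{G_h}^2+6\|\varphi\|_{G_h}^2 .
\]
Iterating over the intervals in time order, starting from $\eta=0$, proves Eq.~(\ref{eq:quadrature}).

\subsection{Summing over the scales}

In view of Eq.~(\ref{eq:classical}), one may add idle time so that $T\geq\gamma/a^2$. This lengthens the protocol by a factor of at most $9/8$. Set
\[
x=a^2T/B,\qquad y=a^2T/\gamma\geq1 .
\]
Let $h_0$, $h_1$, and $h_2$ be the largest scales that do not exceed $\sqrt{\gamma T}/a$, $\gamma/a^2$, and $\min(h_1,1/B)$, respectively. Then $h_2\leq h_1\leq h_0$, and both $T/h_0$ and $h_0/h_1$ are at most $2\sqrt y$. The number $n_h$ of scales from $h_2$ to $h_1$ is at most $2\ell$. Choose
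\[
G=\sum_{h_2\leq h\leq h_1}G_h .
\]
The bounds on $\|G_h\|$ form a geometric series, so $G\leq1$.

Since $\|\partial_{f_J}\psi_0\|=\|F_J\psi_J\|$, Eqs.~(\ref{eq:loss}) and (\ref{eq:sumrule}) give
\begin{align}
\label{eq:cost}
\overline{1-\|\psi_0\|_G^2}\leq n_hx .
\end{align}

For $h\leq h_1$, the vector $Y_h$ has the form required in Eq.~(\ref{eq:quadrature}), with $T/(2h)$ nonzero sources $\varphi_{J''}=F_{J'}\psi_{J'}$. For $h>h_1$, write $D_{J''}$ as a telescoping sum over its $h/h_1$ subintervals of length $h_1$. Each subinterval receives a source that is $F_{J'}\psi_{J'}$ evolved without modulation, and so has the same norm. Equation~(\ref{eq:quadrature}) then applies at the scale $h_1$. In both cases Eqs.~(\ref{eq:monotone}) and (\ref{eq:sumrule}) lead to
\begin{align}
\label{eq:Yh}
\overline{\|Y_h\|_G^2}\leq3x\max(1,h/h_1).
\end{align}

Insert the expansion (\ref{eq:expansion}) into Eq.~(\ref{eq:criterion}) and take the rms over $\omega$. The first sum contributes at most $\sqrt{2x}\,y^{1/4}$, and the last sum at most $x/8$. The terms $Y_h$ contribute at most $\sqrt{3x}\,(n_h+2.5\sqrt{h_0/h_1})$. With Eq.~(\ref{eq:cost}),
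\begin{align}
\tfrac15\leq\sqrt x\,\bigl(8y^{1/4}+3n_h\bigr)+x/8 .
\end{align}
Hence either $x\sqrt y\gtrsim1$ or $xn_h^2\gtrsim1$, that is,
\begin{align}
\label{eq:lower}
T\gtrsim\frac1{a^2}\min\Bigl\{B^{2/3}\gamma^{1/3},\ \frac B{\ell^2}\Bigr\}.
\end{align}

For $\gamma\leq B$ the minimum is at least $B^{2/3}\gamma^{1/3}/\ell^2$. For $\gamma>B$ the middle term of $\cT$ is smaller than the first. Equations~(\ref{eq:classical}), (\ref{eq:Grover}), and (\ref{eq:lower}) therefore prove the lower bound in Eq.~(\ref{eq:main}). For $B\geq\ell^6\gamma$ it holds without the factor $\ell^{-2}$.

\section{Conclusions}

Equation~(\ref{eq:main}) gives, up to logarithmic factors, the shortest time in which a dephasing qubit can reveal a periodic modulation of unknown frequency. There are three regimes. For slow modulation, $B<\gamma$, the time is set by the noise alone, and for $B\ll\gamma$ the Ramsey method of Ref.~\cite{WZAD} is asymptotically within a factor $e$ of the optimum. For strong modulation, $a>(B\gamma^2)^{1/3}$, the noiseless limit of Ref.~\cite{Allen} is reached, even if the measurement lasts much longer than $T_2$. In the remaining range the time is $B^{2/3}\gamma^{1/3}/a^2$. There dephasing changes the exponent of the bandwidth from $1/2$ to $2/3$, which is still below the conventional value $1$.

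The upper bound is a statement about scaling. It assumes an ideal memory and arbitrarily fast gates, and its constants and powers of $\ell$ have not been optimized. It does not include slow noise, such as that from two-level systems. The lower bound remains valid when any independent classical frequency noise is added, because a protocol could generate such noise itself. The exact logarithmic factors for $B>\gamma$ and the smallest sufficient memory remain open.

\appendix

\section{THE CONSTANT FOR SLOW MODULATION}
\label{app:slow}

Here $B\leq\gamma$ and $t_R$ are fixed, $2Bt_R<\pi$, and $a\to0$. The durations of interest are of order $L/a^2$, so that $\ln(BT)=[1+o(1)]L$.

\subsection{A sufficient time}

Repeat either measurement of Sec.~\ref{subsec:slow} $K=T/t_R$ times without dead time. The outcomes $y_n$ are independent. Their variances are bounded, and their means are $g\theta_n+O(\theta_n^3)$. The phases $\theta_n$ oscillate as $\cos(n\omega_pt_R+\text{const})$, with amplitude at least $at_R\,\mathrm{sinc}(Bt_R)$, where $\mathrm{sinc}\,u=\sin u/u$. For $f=0$ the outcomes have a fixed symmetric distribution with variance $v$ and a finite moment generating function.

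Fix a small $\delta>0$ and evaluate the Fourier components
\[
Z(\omega,\phi)=\sqrt{\frac2{Kv}}\sum_{n=0}^{K-1}y_n\cos(n\omega t_R+\phi)
\]
on a grid with steps $\delta/T$ in $\omega\in[B,2B]$ and $\delta$ in $\phi$. The grid has $O(BT/\delta^2)$ points, and the sum of the squared cosines is $K/2+O(1)$ uniformly on it.

For $f=0$ and $z=O(\sqrt L)$, the Chernoff bound gives $\Pr(Z>z)\leq\exp\{-[1-o(1)]z^2/2\}$. With probability tending to one, no grid point then exceeds $\sqrt{2(1+\delta)L}$. In the presence of modulation, $Z$ has bounded variance, and at the best grid point
\[
\mE Z\geq[1-O(\delta)-o(1)]\,|g|\,at_R\,\mathrm{sinc}(Bt_R)\sqrt{K/(2v)} .
\]
By Chebyshev's inequality, and since $\delta$ is arbitrary, it suffices to take
\begin{align}
\label{eq:sufficient}
T=[1+o(1)]\,\frac{4vL}{g^2a^2t_R\,\mathrm{sinc}^2(Bt_R)} .
\end{align}

For the oscillator, use Eq.~(\ref{eq:gv}) with $s=(B/\gamma)^{2/5}$ and $t_R=\gamma^{-1/5}B^{-4/5}$. This gives the upper bound in Eq.~(\ref{eq:slow}). For Ramsey measurements, $v=1$ and $g=e^{-\gamma t_R}$. The choice $t_R=1/(2\gamma)$ gives $8e\gamma L/a^2$, up to a relative correction $O(B^2/\gamma^2)$.

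\subsection{A necessary time}

The converse uses the standard truncated second moment method \cite{Ingster}. Take the $M\asymp BT$ signals $a\cos(2\pi kt/T)$ whose frequencies lie in the band. Let $\Lambda_k$ be their likelihood ratios relative to $f=0$, and let $\mE_0$ be the average for $f=0$. Suppose that two conditions hold uniformly. First, $\mE_0\Lambda_k\Lambda_l\leq1+o(1)$ for $k\neq l$. Second, $\Lambda_k\leq M^{1-\delta}$ with probability $1-o(1)$ when signal $k$ is present.

Then $M^{-1}\sum_k\Lambda_k\mathbf 1[\Lambda_k\leq M^{1-\delta}]$ has mean $1-o(1)$ and second moment at most $1+o(1)+M^{-\delta}$. It follows that $\mE_0|M^{-1}\sum_k\Lambda_k-1|\to0$, so that no test can succeed.

For an observer who knows $f+\xi$, orthogonality of the signals gives $\mE_0\Lambda_k\Lambda_l=1$. When signal $k$ is present, $\ln\Lambda_k$ has mean $a^2T/(8\gamma)$ and variance $a^2T/(4\gamma)$. Both conditions hold for $T=(1-2\delta)8\gamma L/a^2$. A shorter protocol can be padded to this length, which proves the lower bound in Eq.~(\ref{eq:slow}).

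For Ramsey outcomes, $\Lambda_k=\prod_n(1+y_n\mu_{kn})$ with $\mu_{kn}=g\sin\theta_n^{(k)}$. The sequences $\theta^{(k)}$ are orthogonal and $K(at_R)^4\to0$. Hence $\mE_0\Lambda_k\Lambda_l\leq\exp\sum_n\mu_{kn}\mu_{ln}=1+o(1)$. When signal $k$ is present, $\ln\Lambda_k$ has mean at most $g^2a^2t_RT/4+o(1)$ and variance $O(L)$. To leading order, any analysis of these outcomes thus needs $T\geq4e^{2\gamma t_R}L/(a^2t_R)\geq8e\gamma L/a^2$.

\section{SEVERAL QUBITS AND ENERGY RELAXATION}
\label{app:extensions}

Suppose that $n$ qubits share the same modulation and have independent noises $\xi_j$, and that $na\leq B$. Then Eq.~(\ref{eq:main}) holds with $a\to na$ and $\gamma\to n\gamma$, so that
\begin{align}
\cT=\frac{\gamma}{na^2}+\frac{B^{2/3}\gamma^{1/3}}{n^{5/3}a^2}+\frac{B^{1/2}}{(na)^{3/2}} .
\end{align}
For the upper bound, apply the cycle of Sec.~\ref{sec:cycles} to all qubits with the same $\Theta$. This multiplies the right-hand side of Eq.~(\ref{eq:master}) by $n$.

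For the lower bound, let $\xi_\Sigma=\sum_j\xi_j$, which has intensity $2n\gamma$. The differences $\xi_j-\xi_\Sigma/n$ are independent of $\xi_\Sigma$, so they can be regarded as random control operations. The remaining Hamiltonian is $\frac12(nf+\xi_\Sigma)\,n^{-1}\sum_j\sigma_z^{(j)}$. Section~\ref{sec:lower} applies to it, because the only property of the coupling operator used there is that its norm is at most one.

Finally, suppose that the qubit also relaxes at a rate $1/T_1$. Relaxation commutes with the evolution (\ref{eq:H}) and could be applied by the protocol itself. The lower bound therefore holds with the pure dephasing rate $\gamma$.

For the upper bound, use a repetition code, as in error-corrected sensing \cite{Kessler}. During each wait $dt$, encode the qubit in the states $\ket{00}$ and $\ket{11}$ with one memory qubit. Then measure the parity, and flip the qubit if it has decayed. This turns the jump operator $\ket0\!\bra1/\sqrt{T_1}$ into $\ket1\!\bra1/\sqrt{T_1}$, which describes dephasing at a rate $1/(2T_1)$. The upper bound in Eq.~(\ref{eq:main}) thus holds with $\gamma$ replaced by $1/T_2=\gamma+1/(2T_1)$.

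\begin{thebibliography}{99}
\bibitem{WZAD} F. Wudarski, Y. Zhang, J. Atalaya, and M. I. Dykman, Revealing inadvertent periodic modulation of qubit frequency, arXiv:2408.08196.
\bibitem{Schmitt} S. Schmitt \emph{et al.}, Science \textbf{356}, 832 (2017).
\bibitem{Boss} J. M. Boss, K. S. Cujia, J. Zopes, and C. L. Degen, Science \textbf{356}, 837 (2017).
\bibitem{Polloreno23} A. M. Polloreno \emph{et al.}, Opportunities and limitations in broadband sensing, Phys. Rev. Applied \textbf{19}, 014029 (2023).
\bibitem{Allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, Quantum computing enhanced sensing, arXiv:2501.07625.
\bibitem{Polloreno26} A. M. Polloreno and G. Smith, Simple broadband signal detection at the fundamental limit, arXiv:2601.19816.
\bibitem{Bond} L. J. Bond, H. Zhang, Y.-X. Wang, A. Safavi-Naini, and A. V. Gorshkov, Quantum-computing-enhanced displacement sensing, arXiv:2612.25434.
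\bibitem{Zhou18} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. \textbf{9}, 78 (2018).
\bibitem{Regev} O. Regev and L. Schiff, Impossibility of a quantum speed-up with a faulty oracle, arXiv:1202.1027.
\bibitem{Rosmanis} A. Rosmanis, Quantum search with noisy oracle, arXiv:2309.14944.
\bibitem{Chen} B. Chen, A. Coladangelo, J. Li, and H. Zhang, Sensing frequencies at the discrete Grover-Heisenberg limit using a single qubit, arXiv:2611.15057.
\bibitem{Liu} Y.-J. Liu, R. R. Allen, R. Shen, B. Ye, T. T. Chang, J. Choi, and S. Choi, Optimal quantum sensing algorithms for discrete-frequency spectroscopy, arXiv:2611.21560.
\bibitem{Kannan} I. Kannan, A. Venkatesh, and J. Cotler, Algorithmic quantum sensing, arXiv:2611.25572.
\bibitem{Zhou20} S. Zhou and L. Jiang, Optimal approximate quantum error correction for quantum metrology, Phys. Rev. Research \textbf{2}, 013235 (2020).
\bibitem{Huelga} S. F. Huelga \emph{et al.}, Phys. Rev. Lett. \textbf{79}, 3865 (1997).
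\bibitem{Ulam} D. Ulam-Orgikh and M. Kitagawa, Phys. Rev. A \textbf{64}, 052106 (2001).
\bibitem{Sorensen} A. S{\o}rensen and K. M{\o}lmer, Phys. Rev. A \textbf{62}, 022311 (2000).
\bibitem{BBHT} M. Boyer, G. Brassard, P. H{\o}yer, and A. Tapp, Fortschr. Phys. \textbf{46}, 493 (1998).
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{DKG} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, and M. Gu\c{t}\u{a}, Nat. Commun. \textbf{3}, 1063 (2012).
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap.~4.
\bibitem{Ingster} Yu. I. Ingster and I. A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models} (Springer, 2003).
\bibitem{Kessler} E. M. Kessler, I. Lovchinsky, A. O. Sushkov, and M. D. Lukin, Phys. Rev. Lett. \textbf{112}, 150802 (2014).
\end{thebibliography}

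\end{document}
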